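\documentclass[reprint,amsmath,amssymb,aps,prl]{revtex4-2}

\usepackage{hyperref}
\newcommand{\MM}{\mathsf{M}}
\newcommand{\KK}{\mathsf{K}}

\begin{document}

\title{Optical response of the supersolid polaron from weak to strong coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The optical absorption of an impurity in a one-dimensional dipolar supersolid has so far been calculated at weak coupling, for a parabolic impurity band and without Umklapp processes. Here, the spectrum is derived from the nearly free to the localized impurity, to leading order in the inverse number of atoms per droplet. Its Van Hove singularities obey a parity rule. In the lowest impurity band, only one of the two Goldstone modes gives a divergence at the zone edge: the crystal mode for an impurity attracted to the droplets, and the Josephson mode for one repelled by them. At low frequency the absorption tends to a plateau, which is obtained in closed form at arbitrary coupling from equilibrium properties of the polaron and the supersolid. For a localized impurity the plateau is independent of all impurity parameters and gives access to the superfluid fraction.
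\end{abstract}

\maketitle

\paragraph{Introduction --}

A particle that moves through a deformable medium is dressed by the excitations of that medium and forms a polaron \cite{landau}. Ultracold gases realize this problem with a tunable coupling \cite{jorgensen,hu}. If the impurity is an ion \cite{astrakharchik}, it can be driven by an electric field, and its absorption spectrum then measures the excitations that dress it \cite{simons24}.

A dipolar supersolid \cite{tanzi,bottcher,chomaz} provides the impurity with a periodic potential, two Goldstone modes, and a Higgs mode. As the coupling grows, the impurity becomes localized on a single droplet \cite{simonsGS}. Simons \emph{et al.} \cite{simons} calculated the optical absorption at weak coupling, representing the periodic potential by a band mass. They reported two Van Hove divergences, one for each Goldstone mode, and left the response of the localized impurity as an open problem.

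In this Letter, three results are derived that go beyond that calculation. First, the spectrum is obtained for any depth of the periodic potential, with all Bloch bands and Umklapp processes [Eq.~(\ref{eq:full})]. This changes the prediction of Ref.~\cite{simons} even at weak coupling, since one of the two divergences is forbidden in the lowest band. Second, the spectrum of the localized impurity is found and shown to be independent of the coupling strength [Eq.~(\ref{eq:loc})]. Both results hold to leading order in the inverse number of atoms per droplet. Third, the low-frequency absorption is determined without expanding in that number or in the coupling [Eq.~(\ref{eq:plateau})].

Phonon-assisted absorption and its selection rules are familiar from semiconductors \cite{hall,lax}. Platt \emph{et al.} \cite{platt25} showed that the parity of the zone-edge modes allows them to be excited selectively by an optical lattice aligned with the supersolid. The third result builds on the theory of Schecter \emph{et al.} \cite{schecter}, who expressed the sound radiated by a driven impurity in a uniform liquid through its equilibrium dispersion. The new feature of the supersolid is that the lattice which forms the impurity bands can itself be set in motion.

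\paragraph{Model --}

Units with $\hbar=1$ are used and the temperature is zero. An impurity with mass $m_I$, position $z$, and momentum $p$ is described by
\begin{equation}
H=\frac{p^2}{2m_I}+H_B+\int dz'\,V(z-z')\,\hat n(z').
\label{eq:H}
\end{equation}
Here $H_B$ is the Galilean-invariant Hamiltonian of atoms with mass $m_B$ and line density $\hat n$, in a tube of length $L\to\infty$. Transverse excitations are neglected, as in Ref.~\cite{simons}. The potential $V$ is smooth and even, and decays at least as $|z|^{-3}$, so that both ions and neutral dipolar impurities are covered. The supersolid has mean density $\rho$, period $a$, and $N_d=\rho a$ atoms per droplet. Its density profile $\bar n(z)$ is even about the droplet center $z=0$. The zone edge is at $Q=\pi/a$, and $E_Q=Q^2/(2m_I)$. The two masses are taken to be comparable, so that $E_Q$ also sets the scale of the bath frequencies.

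In Bogoliubov theory \cite{ilg}, the mode with branch index $l$ and quasimomentum $q$ has frequency $\omega_l(q)$ and a density amplitude $f_{lq}(z)$ of Bloch form, normalized per unit length. With $*$ denoting convolution, let $U=V*\bar n$ and $W_{lq}=V*f_{lq}$. Equation~(\ref{eq:H}) then reduces to the Hamiltonian of Refs.~\cite{simonsGS,simons},
\begin{equation}
\begin{aligned}
H&=h+\sum_{l,q}\omega_l(q)\,\alpha^\dagger_{lq}\alpha_{lq}+\hat W(z),\\
h&=\frac{p^2}{2m_I}+U(z),\\
\hat W(z)&=L^{-1/2}\sum_{l,q}\left[W_{lq}(z)\alpha_{lq}+\text{H.c.}\right].
\end{aligned}
\label{eq:HF}
\end{equation}
The Bloch states of $h$ are $|j,k\rangle$, with energies $E_j(k)$. The ground state $|0\rangle=|0,0\rangle$ has energy $E_0$ and band mass $m^*$.

The two couplings $U$ and $\hat W$ are of different order in $N_d$. Let $N_d$ grow while the interaction constants are rescaled to keep $\bar n/\rho$, $\omega_l(q)$, and $U$ fixed. Then $V\propto N_d^{-1}$ and $f_{lq}\propto N_d^{1/2}$, so that $W_{lq}\propto N_d^{-1/2}$. The two-phonon impurity vertex and the three-phonon bath vertex, which are omitted from Eq.~(\ref{eq:HF}), scale as $N_d^{-1}$ and $N_d^{-1/2}$. One can therefore expand in $1/N_d$ while treating $U$ exactly. For the parameters of Ref.~\cite{simons}, $N_d$ is several thousand or more.

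The response to an oscillating force on the impurity follows from the Kubo formula. For $\omega>0$,
\begin{equation}
\sigma(\omega)=\frac{\pi}{\omega}\sum_f|\langle\Psi_f|v|\Psi_0\rangle|^2\,\delta(\omega-\omega_{f0}),
\label{eq:kubo}
\end{equation}
with $v=p/m_I$ and $\omega_{f0}$ the excitation energy. The absorption of an ion is $\Lambda=e^2\sigma/(\epsilon_0cn_r\mathcal V)$, with $n_r$ the refractive index and $\mathcal V$ the volume. In this notation, the result of Ref.~\cite{simons} reads
\begin{multline}
\sigma_{\rm par}(\omega)=\frac{1}{m^{*2}\omega^3}\sum_l\int_0^Qdq\,q^2|w_l(q)|^2\\
\times\delta\Big(\omega-\frac{q^2}{2m^*}-\omega_l(q)\Big),
\label{eq:old}
\end{multline}
where $w_l(q)$ is the coefficient of $e^{iqz}$ in $W_{lq}(z)$.

\paragraph{Optical response --}

At order $N_d^0$ the impurity moves in a rigid lattice. Its response consists of a Drude peak $(\pi/m^*)\delta(\omega)$ and interband lines at $\omega=E_j(0)-E_0$, which together exhaust the $f$-sum rule. Frequencies away from these lines are considered from now on.

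At order $1/N_d$, the final state contains one phonon $(l,q)$ and the impurity in a state $|j,-q\rangle$. Its excitation energy is
\begin{equation}
\Omega_{jl}(q)=E_j(q)-E_0+\omega_l(q).
\end{equation}
Let $G(E)=(E-h)^{-1}$. To first order in $\hat W$, the ground state acquires the one-phonon component $L^{-1/2}G(E_0-\omega_l)W^*_{lq}|0\rangle$. The final state acquires the zero-phonon component $L^{-1/2}G(E_0+\Omega_{jl})W_{lq}|j,-q\rangle$. Inserting both in Eq.~(\ref{eq:kubo}) gives
\begin{widetext}
\begin{equation}
\begin{aligned}
\sigma(\omega)&=\frac{1}{2\omega}\sum_{j,l}\int_{-Q}^{Q}dq\,|T_{jl}(q)|^2\,\delta\big(\omega-\Omega_{jl}(q)\big),\\
T_{jl}(q)&=\langle j,-q|\,W^*_{lq}\,G(E_0+\Omega_{jl})\,v+v\,G(E_0-\omega_l)\,W^*_{lq}\,|0\rangle .
\end{aligned}
\label{eq:full}
\end{equation}
\end{widetext}
This holds for any fixed $U$. Equation~(\ref{eq:old}) results if $h$ and $v$ are replaced by those of a free particle with mass $m^*$ and only $j=0$ is kept.

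Equation~(\ref{eq:old}) does not in fact diverge at the zone edge. The transition energy has slope $Q/m^*$ there, so each branch ends in a finite step. A divergence requires the impurity band to flatten too, as it does in Eq.~(\ref{eq:full}), and it requires a nonzero amplitude.

The amplitude is constrained by the reflection $z\to-z$. At $q_0=0$ or $Q$, a nondegenerate Bloch state has a parity $\zeta_j$, and a nondegenerate mode of nonzero frequency has a parity $\eta_l$. Since $|0\rangle$ and $G$ are even and $v$ is odd,
\begin{equation}
T_{jl}(q_0)=-\zeta_j\eta_l\,T_{jl}(q_0).
\label{eq:parity}
\end{equation}
The amplitude thus vanishes unless the two parities are opposite.

Reflection also makes $\Omega_{jl}$ even about $q_0$. Let $\Omega''$ be its curvature there, assumed nonzero, and let $\Delta=\omega-\Omega_{jl}(q_0)$. For $\Omega''\Delta>0$ the delta function has two roots, at $(q-q_0)^2=2\Delta/\Omega''$, each with slope of magnitude $\sqrt{2\Omega''\Delta}$. Their contribution as $\Delta\to0$ is
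\begin{equation}
\sigma_{jl}\simeq\frac1\omega
\begin{cases}
|T_{jl}(q_0)|^2/\sqrt{2\Omega''\Delta},&\zeta_j=-\eta_l,\\[4pt]
|\partial_qT_{jl}(q_0)|^2\sqrt{2\Omega''\Delta}/\Omega''^2,&\zeta_j=\eta_l .
\end{cases}
\label{eq:edges}
\end{equation}
A forbidden edge therefore gives a square-root zero. The Higgs mode is even at $q=0$ and is forbidden for $j=0$. This explains the smooth Higgs onset found in Ref.~\cite{simons} and shows that it persists at every depth of $U$.

At the zone edge, the two Goldstone modes have opposite parities \cite{platt25}. The even one transfers atoms between neighboring droplets and is called the Josephson mode here. The odd one displaces neighboring droplets in opposite directions and is called the crystal mode. Appendix A shows that the two Bloch states bounding the first gap also have opposite parities. It further shows that the lower one is even if $U$ increases strictly on $0<z<a/2$, and odd if $U$ decreases strictly.

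It follows that \emph{each Goldstone mode is allowed at exactly one edge of the first impurity gap, and the two modes are allowed at opposite edges}. In the lowest band, an impurity attracted to the droplets (increasing $U$) shows only the divergence of the crystal mode. An impurity repelled by them (decreasing $U$) shows only that of the Josephson mode, whose frequency was used in Ref.~\cite{biagioni} to infer the superfluid fraction. Any stationary points of $\Omega_{jl}$ inside the zone are unaffected by this rule.

At weak coupling the line shape can be given in closed form. Write $U=U_0+2U_1\cos(2Qz)+\dots$, $q=Q+\kappa$, and $v_Q=Q/m_I$. Let $V\to0$ with $v_Q\kappa/U_1$ fixed. The phonon dispersion is flat on this scale. In the basis $\sqrt2\cos(Qz)e^{-i\kappa z}$, $\sqrt2\sin(Qz)e^{-i\kappa z}$, the impurity Hamiltonian is, to leading order,
\begin{equation}
h-E_0=E_Q+\begin{pmatrix}U_1&iv_Q\kappa\\-iv_Q\kappa&-U_1\end{pmatrix}.
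\end{equation}
The matrix has eigenvalues $\xi=\pm(U_1^2+v_Q^2\kappa^2)^{1/2}$. The corresponding eigenvector has weight $(1+\zeta U_1/\xi)/2$ on the standing wave of parity $\zeta$.

The first term of $T_{jl}$ is of order $V^2$, because $v|0\rangle$ is of order $V$. In the second term, $W^*_{lq}|0\rangle$ contains $w_l^*(Q)(e^{-iQz}+\eta_le^{iQz})e^{-i\kappa z}$. The resolvent multiplies this by $-1/\Omega_l$, with $\Omega_l=E_Q+\omega_l(Q)$. The velocity reverses the parity of the standing wave and supplies a factor $v_Q$. Hence
\begin{equation}
|T_{jl}|^2=\frac{v_Q^2|w_l(Q)|^2}{\Omega_l^2}\Big(1-\frac{\eta_lU_1}{\xi}\Big).
\label{eq:Tweak}
\end{equation}
Energy conservation sets $\xi=\omega-\Omega_l$. It has two roots in $\kappa$, with $|d\xi/d\kappa|=v_Q(\xi^2-U_1^2)^{1/2}/|\xi|$. The contribution of branch $l$ is therefore
\begin{equation}
\sigma_l(\omega)=\frac{v_Q|w_l(Q)|^2}{\Omega_l^3}\sqrt{\frac{\xi-\eta_lU_1}{\xi+\eta_lU_1}}
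\label{eq:shape}
\end{equation}
for $|\xi|>|U_1|$, and zero otherwise. The prefactor is the height of the step in Eq.~(\ref{eq:old}). Each step is thus replaced by a gap of width $2|U_1|$, with a divergence on one side and a zero on the other. The features of the two modes are mirror images up to their heights, and their width measures the density modulation.

Equation~(\ref{eq:Tweak}) also shows that the allowed divergences are really present. Replace $V$ by $gV$. The band-edge levels are simple within each parity sector, so the allowed amplitude is meromorphic in $g$ near the real axis. If $w_l(Q)\neq0$, it is nonzero at small $g\neq0$ and can then vanish only at isolated couplings.

\paragraph{Extension to localized impurities --}

Let $U_d$ be the depth of $U$. The vertex $\hat W$ is of order $U_d/\sqrt{N_d}$, so perturbation theory in $\hat W$ fails when $U_d\sim\sqrt{N_d}\,E_Q$. A different argument applies in the range
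\begin{equation}
E_Q\ll U_d\ll N_dE_Q,
\label{eq:range}
\end{equation}
which includes strong impurity-phonon coupling.

In this range tunneling is exponentially small, and the impurity occupies one minimum $z_0$ of $U$. Its vibration frequency $\omega_v=[U''(z_0)/m_I]^{1/2}$ is large compared with the bath frequencies. For $\omega\ll\omega_v$ it adiabatically follows the minimum of $U+\hat W$, which lies at
\begin{equation}
z=z_0-\hat W'(z_0)/U''(z_0).
\end{equation}
The bath Hamiltonian gains the terms $\hat W(z_0)-\hat W'(z_0)^2/[2U''(z_0)]$. The first can be large, but it is linear in the phonon operators. It only displaces the oscillators and leaves their response unchanged. The second is of order $U_d/N_d$ and is negligible by Eq.~(\ref{eq:range}). The same holds for the two-phonon vertex, and for the frequency shifts that the displacement induces through the three-phonon vertex.

The impurity position is then a linear coordinate of a harmonic bath. Using $v=\dot z$ in Eq.~(\ref{eq:kubo}) gives
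\begin{equation}
\sigma(\omega)=\frac{\omega}{2}\sum_l\int_{-Q}^{Q}dq\left|\frac{W'_{lq}(z_0)}{U''(z_0)}\right|^2\delta\big(\omega-\omega_l(q)\big).
\label{eq:loc}
\end{equation}
The strength of $V$ and the mass $m_I$ have dropped out. The spectrum is the phonon density of states weighted by the displacement of the well, and its singularities lie at the mode frequencies with no recoil shift. A multiphonon band like that of the Holstein polaron \cite{goodvin} requires tunneling and does not appear at this order.

Equations~(\ref{eq:full}) and (\ref{eq:loc}) agree where both apply. For isolated harmonic wells, the only intermediate state in $T_{0l}$ is the first vibrational level. This gives $|T_{0l}|=\omega|W'_{lq}(z_0)|/[m_I(\omega_v^2-\omega^2)]$, which reproduces Eq.~(\ref{eq:loc}) for $\omega\ll\omega_v$. Together they cover all depths $U_d\ll N_dE_Q$. The parity rule also carries over, since $W'_{lQ}$ vanishes at $z_0=0$ for the Josephson mode and at $z_0=a/2$ for the crystal mode.

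\paragraph{Extension to arbitrary coupling --}

For $\omega\to0$, no expansion in $V$ or $1/N_d$ is needed. The derivation rests on the usual assumption of mobile-impurity theory \cite{schecter}: the only low-energy degrees of freedom are the sound modes and a polaron with a nondegenerate dispersion minimum at $p=0$. In particular, phase slips are taken to be irrelevant, as required for a stable one-dimensional supersolid \cite{buhler}. From here on, $E_0$ and $m^*$ denote the exact polaron energy and mass.

Let $X=(u,s)$ collect the displacements of the lattice and of the superfluid, so that $\dot X$ gives their velocities. The normal and superfluid densities are $\rho_n$ and $\rho_s=f_s\rho$, and the density change is $\delta\rho=-\rho_nu'-\rho_ss'$. The linear hydrodynamics of a supersolid \cite{josserand,yoo}, given by Eqs.~(12)--(14) of Ref.~\cite{platt24}, is generated by
\begin{equation}
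\begin{aligned}
H_{\rm ph}&=\frac12\int dz\,\big(\Pi\cdot\MM^{-1}\Pi+X'\cdot\KK X'\big),\\
X'\cdot\KK X'&=\alpha_{\rho\rho}\delta\rho^2+2\alpha_{\rho u}\delta\rho\,u'+\alpha_{uu}u'^2 .
\end{aligned}
\end{equation}
Here $\Pi$ is conjugate to $X$ and $\MM=m_B\,{\rm diag}(\rho_n,\rho_s)$. The elastic constants $\alpha_{\rho\rho},\alpha_{\rho u},\alpha_{uu}$ are second derivatives of the energy density with respect to density and strain.

The two sounds $l=\pm$ satisfy $\KK e_l=c_l^2\MM e_l$, with $e_l\cdot\MM e_{l'}=\delta_{ll'}$. Therefore
\begin{equation}
\sum_le_le_l^T=\MM^{-1},\qquad\sum_l\frac{e_le_l^T}{c_l^2}=\KK^{-1}.
\label{eq:complete}
\end{equation}
A phonon has amplitude $e_l/\sqrt{2L\omega_l}$ in $X$, where $\omega_l=c_l|q|$.

In a uniformly strained and flowing supersolid, reflection symmetry restricts the polaron energy to the form
\begin{equation}
E(p)=E_0+d\cdot X'+\frac{p^2}{2m^*}+p\,b\cdot\dot X+\dots,
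\label{eq:Ep}
\end{equation}
with $d\cdot X'=\delta\rho\,\partial_\rho E_0+u'a\,\partial_aE_0$. The coefficients $b=(b_n,b_s)$ describe the entrainment of the polaron by the two components. A boost with velocity $v_0$ changes $E(p)$ into $E(p-m_Iv_0)+pv_0+O(v_0^2)$. As for $^3$He in $^4$He \cite{baym}, this fixes
\begin{equation}
b_n+b_s=1-m_I/m^*.
\end{equation}

For slowly varying fields, the polaron Hamiltonian is Eq.~(\ref{eq:Ep}) evaluated at the polaron position, with $\dot X=\MM^{-1}\Pi$. A force $F=\dot A$ enters through $p\to p+A$, and $v=\partial H/\partial A$. Further terms proportional to $\dot A$ must multiply local operators that are odd under reflection and even under time reversal. The lowest of these is $X''$, which contributes only at higher order in $\omega$.

The Lee-Low-Pines transformation \cite{llp} places the polaron at the origin. At zero total quasimomentum it replaces $p$ by $-P$, where $P=-\int dz\,\Pi\cdot X'$ is the phonon quasimomentum. This gives
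\begin{equation}
\begin{aligned}
H={}&H_{\rm ph}+d\cdot X'(0)\\
&+\frac{P^2}{2m^*}-\frac12\{P,\,b\cdot\MM^{-1}\Pi(0)\},\\
v={}&-P/m^*+b\cdot\MM^{-1}\Pi(0).
\end{aligned}
\label{eq:LLP}
\end{equation}

At frequency $\omega$, the operators $H_{\rm ph}$, $P$, $X'(0)$, and $\Pi(0)$ all scale as $\omega$. The term $d\cdot X'(0)$ is thus marginal and has to be treated exactly. It is removed by the canonical shift $X'\to X'-\KK^{-1}d\,\delta(z)$, under which $P\to P+\Pi(0)\cdot\KK^{-1}d$. The velocity becomes
\begin{equation}
\begin{aligned}
v&=-P/m^*+\phi\cdot\MM^{-1}\Pi(0),\\
\phi&=b-\MM\KK^{-1}d/m^*.
\end{aligned}
\label{eq:phi}
\end{equation}

The remaining interactions in Eq.~(\ref{eq:LLP}), and those omitted from Eq.~(\ref{eq:Ep}), scale at least as $\omega^2$. They are negligible compared with $H_{\rm ph}$, apart from renormalizations that are already contained in the exact $m^*$, $b$, and $d$. The Kubo formula can therefore be evaluated with free phonons.

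The operator $P$ annihilates the phonon vacuum. The second term of $v$ creates one phonon, with squared amplitude $\omega_l(\phi\cdot e_l)^2/(2L)$. Since $L^{-1}\sum_q\delta(\omega-c_l|q|)=1/(\pi c_l)$, the absorption tends to
\begin{equation}
\begin{aligned}
\sigma(0^+)&=\sum_{l=\pm}\frac{(\phi\cdot e_l)^2}{2c_l}\\
&=\frac{\phi\cdot\MM^{-1}\phi+c_+c_-\,\phi\cdot\KK^{-1}\phi}{2(c_++c_-)} .
\end{aligned}
\label{eq:plateau}
\end{equation}
The second line uses Eq.~(\ref{eq:complete}) and the identity $1/c_l=(1+c_+c_-/c_l^2)/(c_++c_-)$.

Every quantity in Eq.~(\ref{eq:plateau}) is an equilibrium property. The components of $\phi$ are the fractions of the applied force that the polaron passes on to the lattice and to the superfluid. To make them explicit, note that $X$ jumps by $-\KK^{-1}d$ across the polaron. Let $\ell$ be the jump of $u$, which is the length that the impurity adds to the crystal. Let $\Delta N=\int dz\,\delta\rho$ be the number of excess atoms in its cloud. Then
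\begin{equation}
\begin{aligned}
\phi_n&=b_n+m_B\rho_n\ell/m^*,\\
\phi_s&=b_s-m_B(\Delta N+\rho_n\ell)/m^* .
\end{aligned}
\end{equation}

Equation~(\ref{eq:plateau}) can be checked in three ways. Appendix B derives it independently from the microscopic amplitude in Eq.~(\ref{eq:full}), at every depth of $U$, with $b=(1-m_I/m^*,0)$. To first order in $V$, one has $b=0$ and $d\cdot X'=\delta\rho\int V dz$, which gives the low-frequency limit of Eq.~(\ref{eq:old}). With a single component, $\phi=1-(m_I+m_B\Delta N)/m^*$. This equals $\rho\,\partial\Phi/\partial p$, where $\Phi$ is the phase drop across the impurity whose variation radiates sound in Ref.~\cite{schecter}.

For a localized impurity, symmetry alone determines $\phi$. A uniform shift of $u$ carries the impurity along, whereas a uniform shift of $s$ leaves its surroundings unchanged. Hence $z=z_0+u(z_0)$ up to derivative terms, and $\phi=(1,0)$ however strongly the droplet is deformed. Using $\KK_{ss}=\rho_s^2\alpha_{\rho\rho}$ and $\det\KK=c_+^2c_-^2\det\MM$, the plateau becomes
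\begin{equation}
\sigma_{\rm loc}=\frac{1+f_s\rho\alpha_{\rho\rho}/(m_Bc_+c_-)}{2m_B\rho\,(1-f_s)(c_++c_-)} .
\label{eq:universal}
\end{equation}
It contains no impurity parameter. By contrast, Eq.~(\ref{eq:old}) extrapolated to deep lattices gives a plateau that vanishes exponentially, because of its factor $m^{*-2}$. That expression misses the motion of the lattice together with the impurity.

Equation~(\ref{eq:universal}) determines $f_s$ uniquely if the sound speeds and $\alpha_{\rho\rho}$ are known. The equation of state can also be eliminated. Introduce the unit vectors $\nu=(\sqrt{1-f_s},\sqrt{f_s})$ and $\nu_\perp=(\sqrt{f_s},-\sqrt{1-f_s})$. Since $\delta\rho\propto\nu\cdot\MM^{1/2}X'$, sound $l$ carries the fraction $r_l=(\nu\cdot\MM^{1/2}e_l)^2$ of the $f$-sum rule for the density response. Now insert $(1,0)=\sqrt{1-f_s}\,\nu+\sqrt{f_s}\,\nu_\perp$ in the first line of Eq.~(\ref{eq:plateau}), written in the orthonormal basis $\MM^{1/2}e_\pm$. This gives
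\begin{multline}
2m_B\rho\,\sigma_{\rm loc}=\frac{(\sqrt{r_+}+t\sqrt{r_-})^2}{c_+}\\
+\frac{(\sqrt{r_-}-t\sqrt{r_+})^2}{c_-},
\label{eq:fs}
\end{multline}
where $t^2=f_s/(1-f_s)$ and $t$ may have either sign.

The quantities $c_\pm$ and $r_\pm$ can be measured with the protocol of Ref.~\cite{sindik}. By themselves they do not fix $f_s$, because every value $0<f_s<1$ is compatible with some positive matrix $\KK$. The relation for $f_s$ used in Ref.~\cite{sindik} corresponds to setting $\alpha_{\rho u}=0$ \cite{platt24}. Equation~(\ref{eq:fs}) is quadratic in $t$ and leaves at most two values of $f_s$, with no assumption about the elastic constants.

\paragraph{Summary and outlook --}

The absorption spectrum of the supersolid polaron has been derived for large droplets, from the nearly free to the localized impurity. Parity assigns the divergences of the two Goldstone modes to opposite edges of the first impurity gap, in an order set by the sign of the interaction. A localized impurity measures the displacement spectrum of the supersolid. The low-frequency plateau is fixed by equilibrium quantities at any coupling, and it becomes a property of the supersolid alone once the impurity is localized.

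At finite $N_d$, damping and final-state scattering will modify the divergences in a narrow frequency window, which has not been calculated here. For $U_d\gtrsim N_dE_Q$, where the impurity reshapes its droplet, only the low-frequency limit has been determined. Nonzero temperature and a finite ring length will limit the frequencies at which the plateau can be observed. An axial trap would in addition pin the lattice and should be included in a comparison with experiment.

\paragraph{Appendix A: Band-edge states --}

Bloch states at $k=Q$ are antiperiodic. On the interval $[0,a/2]$, the even ones obey $\psi'(0)=\psi(a/2)=0$ and the odd ones obey $\psi(0)=\psi'(a/2)=0$. By the oscillation theorem for Hill's equation \cite{eastham}, the two lowest antiperiodic states have exactly one zero per period. They consequently have no zero inside $(0,a/2)$, and each is the ground state of one of these two boundary problems. Each problem has a unique ground state, so the two states have opposite parities.

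Suppose that $U$ increases strictly on $[0,a/2]$, and let $\psi\geq0$ be the odd ground state. Its decreasing rearrangement $\psi^\downarrow$ has the same norm and vanishes at $a/2$, so it is a trial function for the even problem. Monotone rearrangement does not increase $\int|\psi'|^2dz$ \cite{kawohl}. It strictly lowers $\int U\psi^2dz$, because $U$ increases strictly and $\psi\neq\psi^\downarrow$. The even state is therefore strictly lower. The substitution $z\to a/2-z$ exchanges the two problems and proves the statement for decreasing $U$.

\paragraph{Appendix B: Microscopic derivation of the plateau --}

As $\omega\to0$, only $j=0$ and the two sounds contribute to Eq.~(\ref{eq:full}), and $\omega\simeq\omega_l=c_l|q|$. To first order in $q$, the density of a sound mode is locally that of a displaced ground state with mean density $\rho+\delta\rho$ and period $a(1+u')$ \cite{josserand}. Time reversal excludes a density change linear in the flow velocities.

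Write the equilibrium potential as $\mathcal U(z/a;\rho,a)$. Its derivatives $U_\rho=\partial_\rho\mathcal U$ and $U_a=a\partial_a\mathcal U$, taken at fixed $z/a$, are even and periodic. The emission vertex is then
\begin{equation}
W^*_{lq}=-uU'+u'U_a+\delta\rho\,U_\rho+o(q\bar X),
\end{equation}
where $X(z)=\bar Xe^{-iqz}$ and $\bar X=(\bar u,\bar s)=e_l/\sqrt{2\omega_l}$.

The first term diverges as $|q|^{-1/2}$. It is handled by passing to the frame of the moving lattice \cite{tsuneto}. For $S=\{u(z),p\}/2$,
\begin{equation}
i[h,S]=-uU'+\frac{pu'p}{m_I}-\frac{u'''}{4m_I}.
\end{equation}
To the required order, $W^*_{lq}=i[h,S]+\tilde W$, with
\begin{equation}
\tilde W=-pu'p/m_I+u'U_a+\delta\rho\,U_\rho .
\end{equation}

Let $T[B]$ be the amplitude in Eq.~(\ref{eq:full}) with $W^*_{lq}$ replaced by $B$. The final impurity energy is $E_f=E_0+\omega-\omega_l$, so that
\begin{equation}
\begin{aligned}
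(E_f-h)\,G(E_0+\omega)&=1-\omega_lG(E_0+\omega),\\
G(E_0-\omega_l)\,(h-E_0)&=-1-\omega_lG(E_0-\omega_l).
\end{aligned}
\end{equation}
These relations give the exact identity
\begin{equation}
T\big[i[h,S]\big]=i\langle0,-q|[S,v]|0\rangle-i\omega_lT[S].
\label{eq:ward}
\end{equation}
Here $i[S,v]=-\{u',p\}/(2m_I)$. Its matrix element is $O(q^2\bar u)$ because $\langle0|p|0\rangle=0$, and it can be dropped.

In $T[S]$, the lowest band does not contribute as an intermediate state to the first term, since $\langle0|v|0\rangle=0$. It contributes $O(q^2\bar u/\omega)$ to the second, which is negligible. For the higher bands one may set $q=\omega=0$ and $S=m_I\bar u\,v$. The $k\cdot p$ formula for the band mass then gives
\begin{equation}
T[S]\simeq2m_I\bar u\sum_{j>0}\frac{|\langle j,0|v|0\rangle|^2}{E_0-E_j(0)}
=\bar u\Big(\frac{m_I}{m^*}-1\Big).
\label{eq:TS}
\end{equation}

The operator $\tilde W$ is $O(q\bar X)$ and its periodic part is even at this order. By parity, the higher bands do not contribute to $T[\tilde W]$ at order $q\bar X$. In the lowest band, the Hellmann-Feynman theorem gives $\langle0,-q|\tilde W|0\rangle\simeq-iq\,d\cdot\bar X$, where the term $-pu'p/m_I$ accounts for the scaling of the kinetic energy as $a^{-2}$. The velocity of the intermediate state is $-q/m^*$ and the resolvent equals $-1/\omega$. Therefore
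\begin{equation}
T[\tilde W]\simeq-\frac{i\omega}{m^*c_l^2}\,d\cdot\bar X .
\label{eq:TW}
\end{equation}

Finally, $\bar X/c_l^2=\KK^{-1}\MM\bar X$. Combining Eqs.~(\ref{eq:ward})--(\ref{eq:TW}) yields $T_{0l}\simeq i\omega\,\phi\cdot\bar X$, with $\phi$ given by Eq.~(\ref{eq:phi}) and $b=(1-m_I/m^*,0)$. Inserting $|T_{0l}|^2\simeq\omega(\phi\cdot e_l)^2/2$ in Eq.~(\ref{eq:full}) reproduces Eq.~(\ref{eq:plateau}). In a deep lattice, $m^*$ grows exponentially in $\sqrt{U_d/E_Q}$ while $d$ grows only linearly in $U_d$. Hence $\phi\to(1,0)$, in agreement with Eq.~(\ref{eq:universal}).

\end{document}
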